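\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.25in]{geometry}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tbox}{\mathbin{\widetilde{\boxtimes}}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
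\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}

\title{The mod $p$ Satake category without $F$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cass proved that the equivariant perverse $\Fp$-sheaves on the affine Grassmannian of a reductive group in characteristic $p$ form, under convolution, the category of representations of an affine monoid scheme. We give a short proof which is uniform in $p$ and uses nothing about the singularities of Schubert varieties, not even normality. The simple objects, the perversity of convolution and the commutativity constraint all come from one criterion: a complex whose compactly supported cohomology vanishes on the transversal slices is an intermediate extension. The criterion follows from Artin vanishing for $\Fp$-sheaves, and we verify it using $R\Gamma_c(\bA^1,\Fp)=0$.
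\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Fix a connected reductive group $G$ over an algebraically closed field $k$, with affine Grassmannian $\Gr=LG/L^+G$. For a prime $\ell$ invertible in $k$, the geometric Satake equivalence \cite{MV} recovers the dual group of $G$ from the $L^+G$-equivariant perverse $\overline{\mathbb{Q}}_\ell$-sheaves on $\Gr$. Convolution plays the role of the tensor product, and total cohomology that of the fiber functor.

From now on $k$ has characteristic $p>0$ and the coefficients are $\Fp$. Write
$$\Sat:=P_{L^+G}(\Gr,\Fp)$$
for the category of $L^+G$-equivariant perverse $\Fp$-sheaves on $\Gr$, and $*$ for convolution. Our purpose is to give a simpler proof of the following theorem of Cass. There is no restriction on $p$ or $G$.

\begin{thm}[{\cite[Theorem 1.1]{Cass}}]\label{main}
The category $(\Sat,*)$ is abelian and symmetric monoidal, and
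$$H:=\bigoplus_n R^n\Gamma(\Gr,-)\colon \Sat\to\Vect_{\Fp}$$
is an exact, faithful, symmetric monoidal functor. There is an affine monoid scheme $M_G$ over $\Fp$ whose points in an $\Fp$-algebra $R$ are the tensor endomorphisms of $H(-)\otimes_{\Fp}R$, and $H$ lifts along the forgetful functor to a symmetric monoidal equivalence
$$\Sat\xrightarrow{\sim}\Rep_{\Fp}(M_G).$$
\end{thm}

Choose a maximal torus and a Borel subgroup $T\subset B\subset G$. For a dominant cocharacter $\mu$, let $\Gr_\mu$ be the $L^+G$-orbit of $t^\mu$, let $d_\mu$ be its dimension, and let $\Gr_{\le\mu}$ be its closure. We \emph{define} $\IC_\mu$ to be the shifted constant sheaf $\Fp[d_\mu]$ on $\Gr_{\le\mu}$. Our argument also recovers Cass's description of the simple objects.

\begin{thm}[{\cite[Theorems 1.2 and 1.5]{Cass}}]\label{simples}
The simple objects of $\Sat$ are the $\IC_\mu$. They satisfy $\dim H(\IC_\mu)=1$ and $\IC_\lambda*\IC_\mu\cong\IC_{\lambda+\mu}$.
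\end{thm}

\subsection{Connections with earlier work}
The difficulty in Theorem \ref{main} is to show that certain complexes are intermediate extensions, first on Schubert varieties and then in the Beilinson--Drinfeld family. Verdier duality and the local acyclicity of smooth maps are not available for $\Fp$-sheaves. Cass turns instead to commutative algebra. He proves that the shifted constant sheaf on an $F$-rational variety is simple perverse, and that Schubert varieties are globally $F$-regular, building on the normality and Frobenius splitting theorems of Faltings and Pappas--Rapoport. He then uses a theorem of Kov\'acs on rational singularities for convolution, and he combines Zhu's results on the fibers of global Schubert varieties with the deformation of $F$-rationality for commutativity. The primes dividing $|\pi_1(G_{\mathrm{der}})|$ require a further reduction.

Several of these steps have since been revisited. The link between $F$-rationality and perverse sheaves is sharpened in \cite{BBLSZ} and \cite{CL}, and Cass--Louren\c{c}o \cite{CL} reprove global $F$-regularity by inversion of adjunction. As far as we know, every existing route to Theorem \ref{main} still passes through the $F$-singularities of both local and global Schubert varieties.

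We omit all the steps just listed, and we use no result of \cite{Cass}. Apart from Gabber's construction of the perverse $t$-structure, our one nonclassical input is the Artin vanishing theorem of Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ}: the functor $f_!$ is perverse $t$-exact for every affine morphism $f$ of varieties. This general fact comes from the Riemann--Hilbert correspondence in characteristic $p$, a version of which is also an input to \cite{Cass}. We do not reprove global $F$-regularity, which is a finer statement than Theorem \ref{main} needs.

The following ideas are borrowed. Transversal slices go back to Kazhdan--Lusztig \cite{KL}, and their Beilinson--Drinfeld deformations appear for example in \cite{KWWY}. Detecting perversity by cohomology along attracting sets is the method of \cite{MV} and \cite[Ch.~VI]{FS}. There it rests on Braden's theorem, which is false for $\Fp$-sheaves \cite[Appendix A]{CP}. Lemmas \ref{demazure} and \ref{vanish1} adapt the computation that Cass--P\'epin \cite{CP} made for semi-infinite orbits; they take the simple objects as known from \cite{Cass}, whereas we use the computation to find them. Fusion and its sign correction are due to Beilinson--Drinfeld and Mirkovi\'c--Vilonen \cite{MV}. The parity argument for $H$ and the concluding Tannakian step are as in \cite{Cass}. Our contribution is Theorem \ref{criterion} below, together with its verification for the fusion product in Proposition \ref{vanish2}.

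\subsection{Slices and perverse $\Fp$-sheaves}
Let $S=\Spec k[x]$, and let $\Gr_S\to S$ be the Beilinson--Drinfeld Grassmannian of $G$-torsors on the affine line trivialized away from the points $0$ and $x$. We regard $\Gr$ as its fiber over $x=0$. Dilation of the line gives an action of $\Gm$ on $\Gr_S$. For $\lambda$ dominant, define the \emph{slice}
$$W_\lambda:=\{y\in\Gr_S \,:\, \lim_{s\to0}s\cdot y=t^\lambda\}.$$
We will see that it is locally closed.

\begin{thm}\label{criterion}
Let $Y\subset\Gr$ be a closed union of $L^+G$-orbits, possibly all of $\Gr$. Let $K$ be a bounded constructible complex of $\Fp$-sheaves on $\Gr_S$ which is perverse on the complement of $Y$. Suppose that
$$R\Gamma_c(gW_\lambda,K)=0$$
for all $g\in G(k[t])$ and all dominant $\lambda$ with $t^\lambda\in Y$. Then $K$ is perverse and has no nonzero subquotient supported on $Y$.
\end{thm}

We apply this twice, to $\IC_\mu$ and to the fusion product. In both cases the preimage of a slice under a suitable proper map breaks into families of positive-dimensional affine spaces, and these have no compactly supported $\Fp$-cohomology.

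\subsection{Outline}
Sections \ref{perv} and \ref{equiv} derive the formal properties of perverse sheaves that we need from Artin vanishing. Theorem \ref{criterion} is proved in Section \ref{slices}. Section \ref{grass} contains its two applications, the construction of the monoidal functor $H$, and the proof of Theorem \ref{simples}. Section \ref{comm} constructs the commutativity constraint and finishes the proof of Theorem \ref{main}.

\section{Perverse $\Fp$-sheaves}\label{perv}

A \emph{variety} is a separated $k$-scheme of finite type, and a \emph{point} is a $k$-point. We put $D(X)=D^b_c(X,\Fp)$, and all functors between these categories are derived. A complex on an ind-scheme is always supported on a closed subvariety. We use proper base change and the K\"unneth formula with compact supports freely. In particular, $f_!K=0$ if $R\Gamma_c(-,K)$ vanishes on the fiber of $f$ over each point. The Artin--Schreier sequence gives $R\Gamma(\bP^1,\Fp)=\Fp$, and hence
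\begin{equation}\label{affine}
R\Gamma_c(\bA^n,\Fp)=0\qquad(n>0).
\end{equation}

By Gabber \cite[10.4, 12.4]{Gabber}, the usual conditions on stalks and costalks for the middle perversity define a bounded $t$-structure on $D(X)$, and objects of its heart $P(X)$ have finite length. The conditions are local on $X$. Restriction to open subsets and pushforward along closed immersions are $t$-exact, and extension by zero is right $t$-exact. Perverse sheaves and their morphisms can be glued over open covers \cite[3.2.2, 3.2.4]{BBD}. If $X$ is smooth of pure dimension $d$ then $\Fp[d]$ is perverse, by the Artin--Schreier sequence and the vanishing of the local cohomology of a regular local ring below its dimension.

\begin{thm}[Artin vanishing {\cite[Theorem 5.3]{BBLSZ}}]\label{artin}
If $f\colon X\to Y$ is an affine morphism of varieties, then $f_!\colon D(X)\to D(Y)$ is $t$-exact for the perverse $t$-structures.
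\end{thm}

The $t$-structure used in \cite{BBLSZ} is Gabber's, by Theorem 4.44 of that paper. We will use repeatedly that a $t$-exact functor which kills $K$ kills every subquotient of every perverse cohomology sheaf ${}^pH^n(K)$.

\begin{lem}\label{box}
Let $X$ and $Y$ be varieties, and let $\pr\colon Y\times X\to X$ be the projection.
\begin{enumerate}[{\normalfont (i)}]
\item If $K\in P(Y)$ and $\cF\in P(X)$, then $K\boxtimes\cF$ is perverse. In particular, $\pr^*[d]$ is $t$-exact if $Y$ is smooth of pure dimension $d$.
\item If $Y$ is smooth and connected and $\cF,\cF'\in P(X)$, then a morphism $\varphi\colon\pr^*\cF\to\pr^*\cF'$ is determined by its restriction to any one fiber $\{y\}\times X$.
\end{enumerate}
\end{lem}

\begin{proof}
For $V\subset X$ open, let $\Phi_V\colon D(Y\times X)\to D(Y)$ be restriction to $Y\times V$ followed by $!$-pushforward. If $V$ is affine then $\Phi_V$ is $t$-exact by Theorem \ref{artin}. A complex killed by $\Phi_V$ for all affine $V$ is zero. Indeed, by Mayer--Vietoris it is killed for all open $V$, and comparing $V=X$ with $V=X\setminus\{z\}$ shows that it vanishes on $Y\times\{z\}$ for each point $z$.

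(i) For $V$ affine, $R\Gamma_c(V,\cF)$ lies in degree $0$, so $\Phi_V(K\boxtimes\cF)=K\otimes R\Gamma_c(V,\cF)$ is perverse. Hence all these $\Phi_V$ kill ${}^pH^n(K\boxtimes\cF)$ for $n\neq0$.

(ii) Suppose $\varphi$ is zero on $\{y\}\times X$. For $V$ affine, $\Phi_V(\varphi)$ is a map of constant sheaves on $Y$ which is zero at $y$, so it is zero. Hence all these $\Phi_V$ kill the image of the map of perverse sheaves $\varphi[\dim Y]$.
\end{proof}

\section{Equivariant perverse $\Fp$-sheaves}\label{equiv}

Let a smooth connected affine group $L$ act on a variety $X$, with action map $a\colon L\times X\to X$. Following \cite{Cass}, call $K\in D(X)$ \emph{equivariant} if $a^*K\cong\pr^*K$. Let $P_L(X)\subset P(X)$ be the full subcategory of equivariant objects.

\begin{lem}\label{theta}\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item The perverse cohomology sheaves of an equivariant complex are equivariant.
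\item For $\cF\in P_L(X)$ there is a unique isomorphism $\theta_\cF\colon\pr^*\cF\to a^*\cF$ which is the identity over $1\in L$. It satisfies the cocycle condition and commutes with all morphisms in $P_L(X)$.
\item $P_L(X)$ is closed under kernels and cokernels in $P(X)$. So it is abelian, and its objects have finite length.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $a$ and $\pr$ differ by an automorphism of $L\times X$. So both $a^*[\dim L]$ and $\pr^*[\dim L]$ are $t$-exact, which gives (i). For (ii), normalize any isomorphism by an automorphism of $\cF$. Uniqueness, the cocycle condition and compatibility with morphisms are equalities which hold over the identity of $L$ or $L\times L$, so they hold by Lemma \ref{box}(ii). Part (iii) follows from (ii) and the same $t$-exactness.
\end{proof}

We recall the twisted product. Let $q\colon\cT\to Y$ be a Zariski locally trivial $L$-torsor over a variety, and put $Y\ttimes X=\cT\times^LX$. Let $K$ be a shift of a perverse sheaf on $Y$, and let $\cF\in P_L(X)$. A trivialization of $\cT$ over an open $V\subset Y$ identifies $V\ttimes X$ with $V\times X$, where we have the shifted perverse sheaf $K|_V\boxtimes\cF$ of Lemma \ref{box}(i). Two trivializations differ by a map to $L$, and the pullbacks of $\theta_\cF$ along these maps are gluing data. The result of gluing is a complex
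$$K\tbox\cF\in D(Y\ttimes X)$$
whose pullback to $\cT\times X$ is $q^*K\boxtimes\cF$. It is functorial in $K$ and $\cF$, and it is perverse if $K$ is. Its formation commutes with any base change $Y'\to Y$ under which $K$ remains a shifted perverse sheaf.

\section{Slices in the Beilinson--Drinfeld Grassmannian}\label{slices}

\subsection{Background}\label{background}
We refer to \cite[Lectures II and III]{Zhu} for the standard facts in this subsection. Let $U$ be the unipotent radical of $B$, let $B^-$ be the opposite Borel subgroup, and let $u_\alpha$ parametrize the root group of a root $\alpha$.

The orbits $\Gr_\mu$ partition $\Gr$. They are smooth and irreducible of dimension $d_\mu=\sum_{\alpha>0}\langle\alpha,\mu\rangle$, and the parity of $d_\mu$ is constant on each connected component of $\Gr$. The closure $\Gr_{\le\mu}$ is projective, and is the union of $\Gr_\mu$ and finitely many orbits of smaller dimension. The subset $Gt^\mu\subset\Gr_\mu$ is a flag variety, so it is closed in $\Gr$. By the Birkhoff decomposition, every point of $\Gr$ has the form $ht^\nu$ with $h\in G(k[t^{-1}])$ and $\nu\in X_*(T)$.

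For a $k$-algebra $R$ and $x\in R$, put
$$A_x=R[t,t^{-1},(t-x)^{-1}]\subset R(\!(t^{-1})\!).$$
An $R$-point of $\Gr_S$ over $x$ is a $G$-torsor $\cE$ on $\Spec R[t]$ with a trivialization $\beta$ over $\Spec A_x$. The ind-scheme $\Gr_S$ is ind-projective over $S$. Its fiber over $0$ is $\Gr$, and its restriction to $S\setminus\{0\}$ is $\Gm\times\Gr\times\Gr$, by means of the local coordinates $t$ and $t-x$. The group $G(A_x)$ acts on the $R$-points over $x$ by changing $\beta$. Let $e$ be the trivial torsor with its tautological trivialization.

Let $\Gamma(R)$ be the kernel of $G(R[\![t^{-1}]\!])\to G(R)$. The pairs $(x,\gamma)$ with $\gamma\in G(A_x)\cap\Gamma(R)$ form an ind-affine ind-scheme $\Omega$, and
$$\Omega\to\Gr_S,\qquad(x,\gamma)\mapsto\gamma e$$
is an open immersion. This is the big cell; see \cite[\S3]{HR}. Indeed, $\beta$ extends $\cE$ to $\bP^1_R$. The locus where the extension is trivial on geometric fibers is open because $H^1(\bP^1,\mathcal{O})=0$. Over this locus there is a unique trivialization which agrees with $\beta$ at $\infty$, and $\gamma$ is the difference of the two.

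An element $s\in\Gm$ acts on $\Gr_S$ by substituting $t/s$ for $t$. This covers $x\mapsto sx$, and $s\cdot(\gamma y)=\gamma(t/s)\,(s\cdot y)$ for $\gamma\in G(A_x)$. Each orbit $\Gr_\mu$ is stable, and
\begin{equation}\label{infinity}
\lim_{s\to\infty}s\cdot(gt^\mu)=g(0)t^\mu\qquad(g\in G(k[\![t]\!])).
\end{equation}

\subsection{Slices}
Let $\lambda$ be dominant. Put $\Omega_\lambda=t^\lambda\Omega$, which is an ind-affine, $\Gm$-stable open subset of $\Gr_S$. Put $\Gamma_\lambda=t^\lambda\Gamma t^{-\lambda}$, and define a group $N_\lambda$ by
$$N_\lambda(R)=\Gamma_\lambda(R)\cap U(R[t])=\Big\{\prod_{\alpha>0}u_\alpha(f_\alpha)\,:\,f_\alpha\in R[t],\ \deg f_\alpha<\langle\alpha,\lambda\rangle\Big\}.$$
As a variety, $N_\lambda\cong\bA^{d_\lambda}$.

\begin{lem}\label{product}
The slice $W_\lambda$ underlies a closed ind-subscheme of $\Omega_\lambda$ for which the action map $N_\lambda\times W_\lambda\to\Omega_\lambda$ is an isomorphism.
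\end{lem}

\begin{proof}
Let $\Gamma^+$ and $\Gamma^-$ be the subgroups of $\Gamma$ with values in $U$ and $B^-$. Since $UB^-$ is an open neighborhood of $1$ in $G$, we have $\Gamma=\Gamma^+\Gamma^-$. Since $\lambda$ is dominant, $\Gamma^+\subset\Gamma_\lambda$ and $t^\lambda\Gamma^-t^{-\lambda}\subset\Gamma$. So every element of $\Gamma_\lambda(R)$ is a product $ub$ with $u\in\Gamma_\lambda(R)$ valued in $U$ and $b\in(\Gamma_\lambda\cap\Gamma)(R)$. Using $R(\!(t^{-1})\!)=R[t]\oplus t^{-1}R[\![t^{-1}]\!]$ and a central series of $U$, write $u=nu'$ with $n\in U(R[t])$ and $u'\in\Gamma^+(R)$. Then $n\in N_\lambda(R)$. As $N_\lambda\cap\Gamma=1$, we conclude that multiplication
$$N_\lambda\times(\Gamma_\lambda\cap\Gamma)\to\Gamma_\lambda$$
is an isomorphism of functors.

Each $R$-point of $\Omega_\lambda$ over $x$ is uniquely $\gamma t^\lambda e$ with $\gamma\in G(A_x)\cap\Gamma_\lambda(R)$. Let $W'\subset\Omega_\lambda$ be given by the condition $\gamma\in\Gamma(R)$. Since $N_\lambda(R)\subset G(A_x)$, we get $N_\lambda\times W'\cong\Omega_\lambda$. In particular $W'$ is closed in $\Omega_\lambda$. It is also $\Gm$-stable.

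It remains to see that $W'$ and $W_\lambda$ have the same points. We have $s\cdot(\gamma t^\lambda e)=\gamma(t/s)t^\lambda e$. If $\gamma\in\Gamma(k)$, then $(sx,\gamma(t/s))$ is a $k[s]$-point of $\Omega$ with value $(0,1)$ at $s=0$. So $W'\subset W_\lambda$. Conversely, let $y\in W_\lambda$. Then $y\in\Omega_\lambda$, because $\Omega_\lambda$ is a stable open neighborhood of $t^\lambda$. Write $y=nw$ with $n\in N_\lambda$ and $w\in W'$. The $N_\lambda$-coordinate $n(t/s)$ of $s\cdot y$ tends to $1$ as $s\to0$. Since $n$ is polynomial in $t$, this forces $n=1$.
\end{proof}

\begin{cor}\label{orbits}\leavevmode
\begin{enumerate}[{\normalfont (i)}]
\item Every point of $W_\lambda\cap\Gr$ other than $t^\lambda$ lies in an orbit of dimension greater than $d_\lambda$.
\item The orbit $N_\lambda t^\lambda\cong N_\lambda$ is open in $\Gr_\lambda$, and its $G(k)$-translates cover $\Gr_\lambda$.
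\end{enumerate}
\end{cor}

\begin{proof}
The variety $\Omega_\lambda\cap\Gr_\lambda=N_\lambda\times(W_\lambda\cap\Gr_\lambda)$ is irreducible of dimension $d_\lambda=\dim N_\lambda$. So $W_\lambda\cap\Gr_\lambda=\{t^\lambda\}$, and $N_\lambda t^\lambda$ is open in $\Gr_\lambda$. Its $G(k)$-translates are $\Gm$-stable open sets which cover $Gt^\lambda$, so they cover $\Gr_\lambda$ by \eqref{infinity}. Finally, if $W_\lambda$ meets $\Gr_\mu$ with $\mu\ne\lambda$, then $t^\lambda$ lies in the boundary of $\Gr_\mu$, so $d_\mu>d_\lambda$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $n\neq0$, the sheaf ${}^pH^n(K)$ is supported on $Y$. So it suffices to show that no ${}^pH^n(K)$, $n\in\mathbb{Z}$, has a nonzero subquotient $Q$ supported on $Y$.

Suppose there is such a $Q$. Among the orbits on which $Q$ has a nonzero stalk, let $\Gr_\lambda\subset Y$ have maximal dimension. By Corollary \ref{orbits}(ii) there is $g\in G(k[t])$ with $Q_{gt^\lambda}\neq0$. By Corollary \ref{orbits}(i), $Q$ vanishes at all other points of $gW_\lambda$. Hence
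$$R\Gamma_c(gW_\lambda,Q)=Q_{gt^\lambda}\neq0.$$

Lemma \ref{product} gives a morphism $r\colon g\Omega_\lambda\to N_\lambda$ whose fiber over a point $u$ is $guW_\lambda$. The hypothesis implies $r_!(K|_{g\Omega_\lambda})=0$. A closed subvariety supporting $K$ meets $g\Omega_\lambda$ in an affine variety, so $r_!$ is $t$-exact by Theorem \ref{artin}. Therefore $r_!(Q|_{g\Omega_\lambda})=0$. But the stalk of this complex at $1$ is $R\Gamma_c(gW_\lambda,Q)$, a contradiction.
\end{proof}

\section{Perverse $\Fp$-sheaves on the affine Grassmannian}\label{grass}

\subsection{Simple objects}
On a closed $L^+G$-stable subvariety $X\subset\Gr$, the action factors through the smooth connected group $L^nG\colon R\mapsto G(R[t]/t^n)$ for $n\gg0$. The category $\Sat$ is the union of the categories $P_{L^nG}(X)$ over all such $X$ and $n$. By Lemma \ref{theta} it is abelian, its objects have finite length, and its morphisms automatically respect the equivariant structures.

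\begin{lem}\label{demazure}
For each dominant $\mu$ there is a smooth connected projective $\Gm$-variety $Z$ and an equivariant surjection $\pi\colon Z\to\Gr_{\le\mu}$ with $\pi_*\Fp=\Fp$. Moreover $R\Gamma(\Gr_{\le\mu},\Fp)=\Fp$.
\end{lem}

\begin{proof}
Let $\cB\subset L^+G$ be the preimage of $B$. In the Iwahori--Weyl group, take a reduced expression $t^\mu=s_1\cdots s_r\omega$ with $\omega$ of length zero, and let $\cP_i\supset\cB$ be the minimal parahoric subgroup attached to $s_i$. The point $\omega e\in\Gr$ is fixed by $\cB$ and by $\Gm$. Consider the Demazure variety
$$Z=\cP_1\times^{\cB}\cdots\times^{\cB}\cP_r/\cB,\qquad\pi(p_1,\dots,p_r)=p_1\cdots p_r\omega e.$$
It is an iterated $\bP^1$-bundle, so $R\Gamma(Z,\Fp)=\Fp$, and the last assertion will follow from $\pi_*\Fp=\Fp$. The map $\pi$ is $\Gm$-equivariant. Its image is the closure of $\cB t^\mu$, which is $\Gr_{\le\mu}$ by Corollary \ref{orbits}(ii).

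Put $Y_i=\cP_i\cdots\cP_r\omega e$ and $Y_{r+1}=\{\omega e\}$. Then $\pi$ is a composition of proper maps whose fibers are those of the maps $\cP_i\times^{\cB}Y_{i+1}\to Y_i$. Each such fiber is a nonempty closed subset of $\cP_i/\cB=\bP^1$, and it suffices to show that it is a point or all of $\bP^1$. After translating by $\cB$, we may assume that it lies over a point $t^\nu$. The stabilizer of $t^\nu$ contains one of the two opposite affine root groups attached to $s_i$. This root group preserves the fiber, and its orbits on $\bP^1$ are a point and an affine line. The claim follows.
\end{proof}

\begin{lem}\label{vanish1}
If $\lambda\neq\mu$ then $R\Gamma_c(W_\lambda\cap\Gr_{\le\mu},\Fp)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{demazure} we must show that $R\Gamma_c(\pi^{-1}(W_\lambda),\Fp)=0$. Let $Z_i$ be the components of $Z^{\Gm}$, and let $Z_i^+$ and $Z_i^-$ be the sets of points flowing into $Z_i$ as $s\to0$ and as $s\to\infty$. By Bia{\l}ynicki-Birula \cite{BB1,BB2}, the limit maps $Z_i^\pm\to Z_i$ are affine space bundles, whose ranks satisfy $r_i^++r_i^-+\dim Z_i=\dim Z$, and the $Z_i^+$ are the successive differences of a filtration of $Z$ by closed subsets. So we may treat each $\pi^{-1}(W_\lambda)\cap Z_i^+$ separately. This set is the restriction of the bundle $Z_i^+$ to $Z_i\cap\pi^{-1}(t^\lambda)$.

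If $r_i^+>0$, its compactly supported cohomology vanishes by \eqref{affine}. If $r_i^+=0$, then $Z_i^-$ is open in $Z$, so $Z_i^-\cap\pi^{-1}(\Gr_\mu)$ is dense in $Z_i^-$. By \eqref{infinity}, $\pi$ maps a dense subset of $Z_i$, and hence all of $Z_i$, into the closed set $Gt^\mu$. So $Z_i\cap\pi^{-1}(t^\lambda)$ is empty.
\end{proof}

\begin{prop}\label{ic}
The complexes $\IC_\mu$ are perverse, and they are the simple objects of $\Sat$.
\end{prop}

\begin{proof}
Let $\cF\in\Sat$ be supported on a closed stable subvariety in which $\Gr_\mu$ is open. By equivariance, its cohomology sheaves are constant on each open set $gN_\mu t^\mu$ of Corollary \ref{orbits}(ii), and hence on the irreducible variety $\Gr_\mu$. Being perverse, $\cF|_{\Gr_\mu}$ is therefore a sum of copies of $\Fp[d_\mu]$.

Since $\Gr_{\le\mu}$ is stable under $G(k[t])$, Lemma \ref{vanish1} allows us to apply Theorem \ref{criterion} to $K=\IC_\mu$ and $Y=\Gr_{\le\mu}\setminus\Gr_\mu$. So $\IC_\mu$ is perverse and has no nonzero subquotient supported on $Y$. It is clearly equivariant. A subobject in $\Sat$ restricts on $\Gr_\mu$ to $0$ or to $\Fp[d_\mu]$, so either it or the corresponding quotient is supported on $Y$. Thus $\IC_\mu$ is simple.

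Conversely, let $\cF$ be simple, and let $j\colon\Gr_\mu\to\Gr$ be an orbit of maximal dimension on which $\cF$ is nonzero. It is open in the closure of the support of $\cF$. The object $\Delta={}^pH^0(j_!\Fp[d_\mu])$ lies in $\Sat$ by Lemma \ref{theta}(i). Adjunction gives nonzero, hence surjective, maps $\Delta\to\cF$ and $\Delta\to\IC_\mu$. The kernel of the second vanishes on $\Gr_\mu$, so it does not map onto $\cF$, and therefore it maps to zero. Thus $\cF$ is a quotient of $\IC_\mu$, and $\cF\cong\IC_\mu$.
\end{proof}

\subsection{Convolution}
Let $\cF_1,\cF_2\in\Sat$. Their convolution is
$$\cF_1*\cF_2=m_*(\cF_1\tbox\cF_2),$$
where $m\colon\Gr\ttimes\Gr=LG\times^{L^+G}\Gr\to\Gr$ is multiplication. Here and below, twisted products are formed as in Section \ref{equiv}, after restricting to supports and replacing $L^+G$ by $L^nG$ for $n\gg0$. The torsors involved are Zariski locally trivial, since the universal $G$-torsor on the line is trivial over each of the open sets $g\Omega_\lambda\cap\Gr$, $g\in G(k)$, and these cover $\Gr$.

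There are two ways to deform $\cF_1*\cF_2$ over $S$. Let $(x_1,x_2)$ be $(0,x)$ or $(x,0)$. Consider the ind-scheme $\widetilde{\Gr}_S$ of chains
$$\cE_2\overset{\beta_2}{\dashrightarrow}\cE_1\overset{\beta_1}{\dashrightarrow}\cE_0$$
of $G$-torsors on the line, where $\cE_0$ is trivial and $\beta_i$ is an isomorphism away from $x_i$. It is the twisted product $(S\times\Gr)\ttimes\Gr$ for the torsor of trivializations of $\cE_1$ on the formal disc at $x_2$. The map $m\colon\widetilde{\Gr}_S\to\Gr_S$ which records $(\cE_2,\beta_1\beta_2)$ is ind-proper, and is an isomorphism over $x\neq0$. Put
\begin{align*}
C&=m_*\big((\Fp\boxtimes\cF_1)\tbox\cF_2\big)&&\text{for }(x_1,x_2)=(0,x),\\
C'&=m_*\big((\Fp\boxtimes\cF_2)\tbox\cF_1\big)&&\text{for }(x_1,x_2)=(x,0).
\end{align*}
From now on $i\colon\Gr\to\Gr_S$ is the inclusion and $j$ is its open complement. Over $x\neq0$ the torsor is trivialized by $\beta_1$. Thus
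\begin{equation}\label{restrict}
i^*C=\cF_1*\cF_2,\qquad i^*C'=\cF_2*\cF_1,\qquad j^*C'\cong j^*C=\Fp\boxtimes\cF_1\boxtimes\cF_2,
\end{equation}
where the isomorphism is given by the symmetry of the tensor product of complexes.

\begin{prop}\label{vanish2}
The complex $C[1]$ is perverse and has no nonzero subquotient supported on $\Gr$.
\end{prop}

\begin{proof}
By Lemma \ref{box}(i), $j^*C[1]$ is perverse. By Theorem \ref{criterion} with $Y=\Gr$, it suffices to show that $(\Fp\boxtimes\cF_1)\tbox\cF_2$ has no compactly supported cohomology on any set $m^{-1}(gW_\lambda)$. We check this on the fibers of the projection $\widetilde{\Gr}_S\to\Gr$ which records $(\cE_1,\beta_1)$ and forgets $x$.

Fix a point $y\in\Gr$, and write $g^{-1}y=ht^\nu$ with $h\in G(k[t^{-1}])$. So $y$ is the trivial torsor with $\beta_1=ght^\nu\in G(k[t,t^{-1}])$. This identifies the fiber over $y$ with $S\times\Gr$. Our complex restricts there to $(\cF_1)_y\otimes(\Fp\boxtimes\cF_2)$, and
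$$m(x,z)=ght^\nu z_x,$$
where $z_x\in\Gr_S$ is the point over $x$ obtained from $z\in\Gr$ by substituting $t-x$ for $t$. Now
$$s\cdot(ht^\nu z_x)=h(t/s)\,t^\nu\,\big(\nu(s)^{-1}(s\cdot z)\big)_{sx}.$$
As $s\to0$, the element $h(t/s)$ tends to $h(\infty)$, and $\nu(s)^{-1}(s\cdot z)$ has a limit $z'\in\Gr$ by ind-properness. So the displayed point tends to $h(\infty)t^\nu z'$, which does not depend on $x$.

Hence the condition $m(x,z)\in gW_\lambda$ does not depend on $x$. In other words, $m^{-1}(gW_\lambda)$ meets the fiber in $S\times V$ for a locally closed subset $V\subset\Gr$. Finally $R\Gamma_c(S\times V,\Fp\boxtimes\cF_2)=0$, by \eqref{affine} and the K\"unneth formula.
\end{proof}

\begin{cor}\label{convolution}
The complex $\cF_1*\cF_2$ lies in $\Sat$.
\end{cor}

\begin{proof}
Since $j$ is affine, $j_!j^*C[1]$ is perverse. The map $j_!j^*C[1]\to C[1]$ is surjective by Proposition \ref{vanish2}, and its cone is $i_*(\cF_1*\cF_2)[1]$. So $i_*(\cF_1*\cF_2)$ is its kernel, and is perverse. The sheaf $\cF_1$ and the torsor $LG\to\Gr$ are equivariant for the left action of $L^+G$. By base change so are $\cF_1\tbox\cF_2$ and its pushforward along $m$.
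\end{proof}

The unit and associativity constraints are the usual ones. The unit object is $\IC_0$. The twisted products $(\cF_1\tbox\cF_2)\tbox\cF_3$ and $\cF_1\tbox(\cF_2\tbox\cF_3)$ are the same perverse sheaf $\cF_{123}$ on $\Gr\ttimes\Gr\ttimes\Gr$, glued from copies of $\cF_1\boxtimes\cF_2\boxtimes\cF_3$. The K\"unneth isomorphisms in local trivializations glue to
\begin{equation}\label{assoc}
(m\times\id)_*\cF_{123}\cong(\cF_1*\cF_2)\tbox\cF_3,\qquad(\id\times m)_*\cF_{123}\cong\cF_1\tbox(\cF_2*\cF_3).
\end{equation}
So both $(\cF_1*\cF_2)*\cF_3$ and $\cF_1*(\cF_2*\cF_3)$ are identified with the pushforward of $\cF_{123}$ to $\Gr$. The coherence axioms will be checked in Section \ref{comm}.

\subsection{Fiber functor}
For a complex $K$, let $H(K)$ be its total hypercohomology and let $\cH(K)=\bigoplus_n\cH^n(K)$ be the sum of its ordinary cohomology sheaves. Each class in $H(K)$ defines a global section of $\cH(K)$.

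\begin{prop}\label{fiber}
The functor $H$ is exact and faithful on $\Sat$, and $\dim H(\cF)$ is the length of $\cF$. The sheaf $\cH(\cF)$ has no higher cohomology, and $H(\cF)=H^0(\Gr,\cH(\cF))$.
\end{prop}

\begin{proof}
We may work on one connected component of $\Gr$, where all $d_\mu$ have the same parity $\epsilon$. By Lemma \ref{demazure}, $H(\IC_\mu)$ is a line in degree $-d_\mu$. By Proposition \ref{ic} and induction on length, $H(\cF)$ and $\cH(\cF)$ lie in degrees of parity $\epsilon$. So the connecting maps vanish, and both $H$ and $\cH$ are exact. This gives the formula for $\dim H(\cF)$, and hence faithfulness. It also shows that $\cH(\cF)$ is an iterated extension of constant sheaves on varieties $\Gr_{\le\mu}$. These have no higher cohomology, and the hypercohomology spectral sequence gives the last assertion.
\end{proof}

Thus cohomology classes are sections of ordinary sheaves, and we can multiply them locally. Let $\cF\in P_L(X)\subset\Sat$, where $L=L^nG$, and let $b\in H(\cF)$. The sections $\theta_\cF(\pr^*b)$ and $a^*b$ of $a^*\cH(\cF)$ are equal, because they agree over $1\in L$ and this sheaf is constant on each connected variety $L\times\{z\}$. So for any twisted product $K\tbox\cF$ and any local section $v$ of $\cH(K)$, the sections $v\boxtimes b$ glue to a section $v\tbox b$ of $\cH(K\tbox\cF)$.

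\begin{lem}\label{kunneth}
Let $f\colon Y\to S'$ be proper, where $S'$ is $S$ or $\Spec k$, and let $\tilde f\colon Y\ttimes X\to S'$ be the induced map. Suppose that the derived pushforward $f_*\cH(K)$ is a constant sheaf with value $V$, with no higher direct images. Then $v\otimes b\mapsto v\tbox b$ identifies $\tilde f_*\cH(K\tbox\cF)$ with the constant sheaf $V\otimes H(\cF)$. Consequently
$$\cH\big(\tilde f_*(K\tbox\cF)\big)=\tilde f_*\cH(K\tbox\cF)=V\otimes H(\cF).$$
\end{lem}

\begin{proof}
Let $\rho\colon Y\ttimes X\to Y$ be the projection. The same formula gives a map $\cH(K)\otimes H(\cF)\to\rho_*\cH(K\tbox\cF)$. Since $R\Gamma(X,\cH(\cF))=H(\cF)$, locally on $Y$ this is the K\"unneth isomorphism for $\cH(K)\boxtimes\cH(\cF)$. Now apply $f_*$. The last assertion again follows from the hypercohomology spectral sequence.
\end{proof}

Taking $S'=\Spec k$ and $K=\cF_1$, we obtain a natural isomorphism of graded vector spaces
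\begin{equation}\label{monoidal}
H(\cF_1)\otimes H(\cF_2)\xrightarrow{\sim}H(\cF_1\tbox\cF_2)=H(\cF_1*\cF_2),\qquad b_1\otimes b_2\mapsto b_1*b_2.
\end{equation}
The class $b_1*b_2$ is characterized by the section $b_1\tbox b_2$ that it defines on $\Gr\ttimes\Gr$.

\begin{lem}\label{compatible}
The isomorphisms \eqref{monoidal} and $H(\IC_0)=\Fp$ respect the unit and associativity constraints.
\end{lem}

\begin{proof}
For the unit this is clear. The counit $m^*(\cF_1*\cF_2)\to\cF_1\tbox\cF_2$ sends the section defined by $b_1*b_2$ to $b_1\tbox b_2$, and similarly for $\cF_2$ and $\cF_3$. Locally, the isomorphisms \eqref{assoc} are adjoint to the box products of these counits with identity maps. So the classes in $H(\cF_{123})$ corresponding to $(b_1*b_2)*b_3$ and $b_1*(b_2*b_3)$ both define the section of $\cH(\cF_{123})$ which is locally $b_1\boxtimes b_2\boxtimes b_3$. By Lemma \ref{kunneth}, applied twice, a class in $H(\cF_{123})$ is determined by its section.
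\end{proof}

\begin{proof}[Proof of Theorem \ref{simples}]
After Propositions \ref{ic} and \ref{fiber}, only the convolution formula remains. By \eqref{monoidal}, $H(\IC_\lambda*\IC_\mu)$ is a line in degree $-d_{\lambda+\mu}$. So $\IC_\lambda*\IC_\mu\cong\IC_\nu$ for some $\nu$ with $d_\nu=d_{\lambda+\mu}$. This convolution is the pushforward of a shifted constant sheaf on $\Gr_{\le\lambda}\ttimes\Gr_{\le\mu}$, and the fiber over $t^{\lambda+\mu}$ is nonempty. Hence its stalk at $t^{\lambda+\mu}$ is nonzero. So $t^{\lambda+\mu}\in\Gr_{\le\nu}$, and comparing dimensions gives $\nu=\lambda+\mu$.
\end{proof}

\section{Commutativity constraint}\label{comm}

\begin{prop}\label{braiding}
For $\cF_1,\cF_2\in\Sat$ there is a natural isomorphism $c\colon\cF_2*\cF_1\to\cF_1*\cF_2$ such that $H(c)(b_2*b_1)=b_1*b_2$ for all $b_1\in H(\cF_1)$ and $b_2\in H(\cF_2)$.
\end{prop}

\begin{proof}
The complex $Q=i_*i^*C'=i_*(\cF_2*\cF_1)$ is perverse by Corollary \ref{convolution}. By Proposition \ref{vanish2}, we have $\Hom(Q,C)=0$ because $C[1]$ is perverse, and $\Hom(Q,C[1])=0$ because $C[1]$ has no nonzero subobject supported on $\Gr$. The triangle $j_!j^*C'\to C'\to Q$ now shows that restriction
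\begin{equation}\label{extend}
\Hom(C',C)\to\Hom(j^*C',j^*C)
\end{equation}
is bijective. Let $\sigma\colon C'\to C$ extend the isomorphism in \eqref{restrict}.

Let $f\colon\Gr_S\to S$ be the structure map. By Lemma \ref{kunneth}, the sheaves $\cH(f_*C')$ and $\cH(f_*C)$ are constant, spanned by the sections $b_2\tbox b_1$ and $b_1\tbox b_2$ respectively. Let $b_1$ and $b_2$ be homogeneous of degrees $n_1$ and $n_2$. At $x=1$ the map $\sigma$ is the symmetry of the tensor product of complexes, so there
$$\sigma(b_2\tbox b_1)=(-1)^{n_1n_2}\,b_1\tbox b_2.$$
By constancy this also holds at $x=0$. That is, $H(i^*\sigma)(b_2*b_1)=(-1)^{n_1n_2}b_1*b_2$.

If $\cF_1$ and $\cF_2$ are supported on components of $\Gr$ of parities $\epsilon_1$ and $\epsilon_2$, then $n_1\equiv\epsilon_1$ and $n_2\equiv\epsilon_2$ modulo $2$ by the proof of Proposition \ref{fiber}. In this case put $c=(-1)^{\epsilon_1\epsilon_2}i^*\sigma$, and in general take the direct sum over components. Then $H(c)$ is as stated. Since $H$ is faithful, $c$ is natural. Since $H$ is also exact and $H(c)$ is invertible, $c$ is an isomorphism.
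\end{proof}

\begin{rmrk}
These are the structures defined by fusion in \cite{MV,Cass}. An extension of the symmetry over the Beilinson--Drinfeld Grassmannian with two moving points restricts to an extension over $\Gr_S$, and the latter is unique by \eqref{extend}. Likewise, \eqref{monoidal} is the identification of the stalks of the constant sheaf $\cH(f_*C)$ at $1$ and $0$.
\end{rmrk}

\begin{proof}[Proof of Theorem \ref{main}]
The category $\Sat$ is abelian by Lemma \ref{theta} and stable under $*$ by Corollary \ref{convolution}. The functor $H$ is exact and faithful by Proposition \ref{fiber}. By Lemma \ref{compatible} and Proposition \ref{braiding}, it carries the unit, associativity and commutativity constraints to those of $\Vect_{\Fp}$, by way of \eqref{monoidal}. The triangle, pentagon and hexagon axioms and the identity $c^2=\id$ therefore hold after applying the faithful functor $H$, and so they hold. Thus $\Sat$ is symmetric monoidal and $H$ is a symmetric monoidal functor. Also $\mathrm{End}(\IC_0)=\Fp$.

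It remains to apply Tannakian reconstruction without duals \cite[Propositions 2.14 and 2.16, and the discussion before Remark 2.17]{DM}, which says the following. Let $\mathcal{C}$ be an essentially small abelian category, linear over a field $E$, with a bilinear symmetric monoidal structure whose unit has endomorphism ring $E$. Let $\omega$ be an exact, faithful, $E$-linear symmetric monoidal functor from $\mathcal{C}$ to finite-dimensional vector spaces. Then the functor of tensor endomorphisms of $\omega$ is represented by an affine monoid scheme $M$ over $E$, and $\omega$ lifts to a symmetric monoidal equivalence $\mathcal{C}\xrightarrow{\sim}\Rep_E(M)$. Taking $(\mathcal{C},\omega)=(\Sat,H)$ completes the proof.
\end{proof}

\end{document}
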